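\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title{Flux and Zero-Point Energy in the Planar Pyrochlore}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the harmonic selection problem for the Heisenberg
antiferromagnet on the checkerboard lattice. Among all classical ground
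states, the zero-point energy of the spin waves is minimal exactly at
the collinear states without flux, as predicted by Tchernyshyov,
Starykh, Moessner and Abanov. The minimum is stable, uniformly in the
volume. The proof rests on a sharp determinant inequality for the square
lattice. As a corollary, every magnetic field lowers the free energy of
the half-filled band, at every temperature.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the nearest neighbour Heisenberg
antiferromagnet on the planar network of corner-sharing tetrahedra, known
as the checkerboard lattice or planar pyrochlore. We work in the
semiclassical regime of large spin $S$. The classical energy is minimal
on a singular algebraic set whose dimension is proportional to the number
of spins, and we ask which part of this set carries the quantum ground
state.

The general mechanism is well understood. Half the sum of the frequencies
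of the small oscillations around a classical minimum defines a function
on the set of minima, and this function plays the role of an effective
energy. In physics this is called quantum order by disorder
\cite{Shender,Henley89,DS}. In semiclassical analysis it underlies
Melin's inequality \cite{Melin} and the miniwells of Helffer and
Sj\"ostrand \cite{HS}. Deleporte \cite{Deleporte} proved, in a setting
that includes spin systems with a singular set of minima, that the ground
states concentrate where the effective energy is minimal.

It remains to find this minimum, and for lattices of tetrahedra the
available answers are heuristic or numerical. Henley \cite{Henley06}
observed that the zero-point energy of a \emph{collinear} state depends
only on the $\Z_2$ fluxes through the loops of the lattice. Using this
symmetry, Tchernyshyov, Starykh, Moessner and Abanov \cite{TSMA}
predicted that the checkerboard selects the collinear states without
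flux. They restrict to collinear states by appealing to
\cite{Shender,Henley89}, and compare these states numerically and through
the first terms of a loop expansion. Hizi and Henley carried out a
similar analysis in dimension three, and stressed that it does not
exclude non-collinear minima \cite{HH06,HH07}. The obstacle is that the
zero-point energy is the trace norm of a large matrix with no spectral
gap. It is neither local nor smooth, and its loop expansion has terms of
both signs.

\vskip 1em

We prove the prediction of \cite{TSMA}, with no collinearity assumption.
The method is as follows. We extend the effective energy to all spin
configurations, forgetting the ground state constraints, and we write it
as an integral of logarithms of determinants. The inverse of each
determinant is a Gaussian integral with one variable per tetrahedron.
This integral is oscillatory, but it is reflection positive. The
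resulting inequality holds frequency by frequency. Hence the cases of
equality, and a stability estimate, can be read off at high frequency,
where the loop expansion converges geometrically.

\subsection*{The lattice and its spin waves}

Throughout the paper $L\geq 4$ is an even integer. Let $\Gamma$ be the
graph with vertex set
\[
V=\{(x,y)\in(\Z/2L\Z)^2;\ x\equiv y \bmod 2\},
\]
in which $(x,y)$ is joined to the four points $(x\pm1,y\pm1)$. This is a
periodic square lattice, turned by $45$ degrees. It is bipartite:
$V=A\cup B$, where the points of $A$ have even coordinates and those of
$B$ odd coordinates. Each unit cell $[i,i+1]\times[j,j+1]$ contains
exactly one edge, so the edge set $E$ has $4L^2$ elements, while
$|A|=|B|=L^2$. The faces of $\Gamma$ are called plaquettes.

We put a quantum spin $\mathbf{S}_e$ of size $S$ at the middle of each
edge, and write $e\sim f$ when $e\neq f$ have a common vertex. The four
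spins around a vertex form a tetrahedron, with two horizontal, two
vertical and two diagonal bonds. The Hamiltonian is
\[
\mathcal{H}_S=\sum_{e\sim f}\mathbf{S}_e\cdot\mathbf{S}_f
=\frac12\sum_{v\in V}\Big|\sum_{e\ni v}\mathbf{S}_e\Big|^2-|E|\,S(S+1),
\]
where each unordered pair is counted once. The classical phase space is
$(\Sph)^E$, and the set of classical ground states is
\[
\mathcal{G}=\Big\{n\in(\Sph)^E;\ \sum_{e\ni v}n_e=0
\text{ for all }v\in V\Big\}.
\]

Given a family $M=(M_e)_{e\in E}$ of complex $m\times m$ matrices, let
$W_M:(\C^m)^B\to(\C^m)^A$ be the \emph{hopping matrix} whose block
$(\alpha,\beta)$ is $M_e$ if $e=\{\alpha,\beta\}$ is an edge, and $0$
otherwise. If $m=1$ and $M_e=1$ for all $e$, the Fourier transform on
$(\Z/L\Z)^2$ shows that its singular values are
\[
\eps_{kl}=4\Big|\cos\frac{\pi k}{L}\cos\frac{\pi l}{L}\Big|,
\qquad 0\leq k,l<L .
\]
For $a\in\R^3$ let $J(a)$ be the antisymmetric matrix $w\mapsto a\times
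w$. For $n\in(\Sph)^E$ let $W(n)$ be the hopping matrix with
$M_e=J(n_e)$, and set
\begin{equation}\label{eq:E}
\E(n)=\frac12\norm{W(n)}_1 ,
\end{equation}
where $\norm{\cdot}_1$ is the sum of the singular values. If
$n\in\mathcal{G}$, the non-zero spin wave frequencies around $n$ are $S$
times the non-zero singular values of $W(n)$. Thus $S\E(n)$ is their
zero-point energy (see \cite{MC,Henley06} and Lemma~\ref{lem:quadratic}).

We say that $n$ is \emph{collinear without flux} if there exist
$\nu\in\Sph$ and $\tau:V\to\{\pm1\}$ such that
\begin{equation}\label{eq:gauge}
n_e=\tau_\alpha\tau_\beta\,\nu
\qquad\text{for every edge }e=\{\alpha,\beta\}.
\end{equation}
Equivalently, $n_e=\pm\nu$ and the product of the signs along every
closed walk is $1$. This includes the walks that wind around the torus.

\subsection*{Main results}

Our first theorem identifies the minima of the zero-point energy.

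\begin{theo}\label{theo:selection}
For every $n\in(\Sph)^E$ we have
\[
\E(n)\geq \E_L:=4\cot^2\frac{\pi}{2L},
\]
with equality if and only if $n$ is collinear without flux. The set
$\mathcal{M}=\{n\in\mathcal{G};\ \E(n)=\E_L\}$ is a disjoint union of
$(2^L-1)^2$ two-spheres. For $n\in\mathcal{M}$, the spins are opposite on
all the horizontal bonds, or on all the vertical bonds, of the tetrahedra
of $A$. The same alternative holds, independently, for $B$.
\end{theo}

The last statement is the bond pattern described in
\cite[Section IV]{TSMA}. The minimal energy per spin $\E_L/|E|$ tends to
$4/\pi^2$ as $L\to\infty$.

In a large system, uniqueness is of little use unless every local defect
has a cost. For a plaquette $p$ whose consecutive edges carry
$n_1,n_2,n_3,n_4$, let
\[
t_p=(n_1\cdot n_2)(n_3\cdot n_4)+(n_2\cdot n_3)(n_4\cdot n_1).
\]
For a collinear state, $t_p$ is twice the product of the four signs. We
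measure the defects by the sum of non-negative terms
\begin{equation}\label{eq:D}
D(n)=\sum_{e\sim f}\big(1-(n_e\cdot n_f)^2\big)+\sum_p(2-t_p).
\end{equation}

\begin{theo}\label{theo:stability}
There exists $c>0$, independent of $L$, such that
\[
\E(n)-\E_L\geq c\,D(n)-e^{-L}\qquad\text{for all }n\in(\Sph)^E .
\]
\end{theo}

We now come to the quantum model. The Husimi measure of a unit vector
$\psi$ is the probability measure on $(\Sph)^E$ with density proportional
to $|\langle n|\psi\rangle|^2$, where $|n\rangle$ is the product of the
spin coherent states.

\begin{theo}\label{theo:quantum}
Fix $L$. There exists $\delta>0$ such that, as $S\to\infty$, the lowest
eigenvalue of $\mathcal{H}_S$ satisfies
\[
\lambda_1(S)=-4L^2S(S+1)+4S\cot^2\frac{\pi}{2L}+O(S^{1-\delta}).
\]
Let $\psi_S$ be normalized eigenvectors with eigenvalues
$\lambda_1(S)+o(S)$. Then the Husimi measure of $\psi_S$ has mass
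$O(S^{-\infty})$ outside any fixed neighbourhood of $\mathcal{M}$.
\end{theo}

These three theorems are deduced from the following inequality, in which
nothing is assumed about the matrices $M_e$.

\begin{theo}\label{theo:det}
For every family $M$ of complex $m\times m$ matrices and every $s>0$,
\[
\log\det\Big(1+\frac{W_M^*W_M}{s^2}\Big)\geq
\frac1{|E|}\sum_{e\in E}\ \sum_{k,l}
\log\det\Big(1+\frac{\eps_{kl}^2\,M_e^*M_e}{s^2}\Big).
\]
Equality holds when $M_e$ does not depend on $e$.
\end{theo}

Since
\begin{equation}\label{eq:integral}
\sigma=\frac1\pi\int_0^\infty\log\Big(1+\frac{\sigma^2}{s^2}\Big)\dd s
\quad(\sigma\geq0),\qquad
\sum_{k,l}\eps_{kl}=\E_L,
\end{equation}
Theorem~\ref{theo:det} gives, after integration in $s$,
\begin{equation}\label{eq:trace}
\norm{W_M}_1\geq\frac{\E_L}{|E|}\sum_{e\in E}\norm{M_e}_1 .
\end{equation}

The case $m=1$, $|M_e|=1$ describes free fermions in an arbitrary
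magnetic field. Their one-particle Hamiltonian is
$T=\left(\begin{smallmatrix}0&W_M\\W_M^*&0\end{smallmatrix}\right)$. At
half filling and temperature $\vartheta>0$, their free energy is
\[
F_\vartheta(M)=-\vartheta\log\det(1+e^{-T/\vartheta}),
\]
and their ground state energy is $F_0(M)=-\norm{W_M}_1$. Lieb
\cite{Lieb} proved that the flux $\pi$ per plaquette gives the
\emph{lowest} value on the square lattice (see also \cite{LL,MN}). We
obtain the other end of the range.

\begin{cor}[Paramagnetism at half filling]\label{cor:flux}
Let $m=1$ and $|M_e|=1$ for all $e$. For every $\vartheta\geq0$ we have
$F_\vartheta(M)\leq F_\vartheta(1)$, with equality if and only if the
flux through every closed walk vanishes modulo $2\pi$. Moreover, if
$\varphi_p$ is the flux through the plaquette $p$, then
\[
F_0(1)-F_0(M)\geq c\sum_p(1-\cos\varphi_p)-e^{-L},
\]
with $c>0$ independent of $L$.
\end{cor}

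\begin{proof}
The eigenvalues of $T$ are $\pm\sigma_j$, where the $\sigma_j$ are the
singular values of $W_M$. For $\vartheta>0$, Euler's product for $\cosh$
gives
\begin{align*}
F_\vartheta(M)&=-2\vartheta\sum_j\log\Big(2\cosh\frac{\sigma_j}{2\vartheta}\Big)\\
&=-2\vartheta L^2\log2-2\vartheta\sum_{q\geq0}
\log\det\Big(1+\frac{W_M^*W_M}{s_q^2}\Big),
\end{align*}
with $s_q=(2q+1)\pi\vartheta$. We apply Theorem~\ref{theo:det} to each
term, and we use \eqref{eq:integral} instead when $\vartheta=0$. If
$F_\vartheta(M)=F_\vartheta(1)$, equality holds in Theorem~\ref{theo:det}
for infinitely many $s$. Lemma~\ref{lem:equality} below then shows that
all fluxes vanish. The converse follows from gauge invariance. The last
statement is contained in Proposition~\ref{prop:stability}.
\end{proof}

In dimension three the tetrahedra are the vertices of the diamond
lattice, and the zero-point energy is again given by \eqref{eq:E}.

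\begin{cor}[Pyrochlore lattice]\label{cor:pyro}
On the pyrochlore lattice, in a periodic box made of $(L/2)^3$ cubic
cells, every configuration has $\E(n)\geq L^{-2}\cot^2\frac{\pi}{2L}$ per
spin.
\end{cor}

\begin{proof}
The bonds of the diamond lattice are the vectors $(1,1,1)$, $(1,-1,-1)$,
$(-1,1,-1)$, $(-1,-1,1)$, and the cubic cell has side $4$. Forgetting the
third coordinate defines a covering of $\Gamma$ with $L/2$ sheets. Hence
$W(n)=W_M$ with $m=3L/2$. Each $M_e$ has exactly one non-zero block, of
the form $J(a)$ with $|a|=1$, in each block row and block column. Thus
$\norm{M_e}_1=L$, and \eqref{eq:trace} gives $\E(n)\geq L\E_L/2$. There
are $2L^3$ spins.
\end{proof}

\medskip\noindent$\bullet$ \emph{Comments on Theorem~\ref{theo:det}.}
The chessboard estimate that we use is due to Fr\"ohlich, Israel, Lieb
and Simon \cite{FILS}. Our mirror lines are those along which Lieb and
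Schupp \cite{LS} established reflection positivity for $\mathcal{H}_S$
itself. The proof in \cite{Lieb} cuts the lattice across edges and bounds
a fermionic partition function, hence a determinant, from above. We cut
through vertices and bound the \emph{inverse} of a determinant, which
explains why the inequality goes the other way. To our knowledge,
Theorem~\ref{theo:det} and Corollary~\ref{cor:flux} are new. The idea of
proving stability from the high frequencies alone, once all frequencies
are known to contribute with the same sign, appears for the flux $\pi$ in
\cite[Section 7]{Quarter}.

\medskip\noindent$\bullet$ \emph{What is not proved.}
Corollary~\ref{cor:pyro} does not solve the selection problem in
dimension three, where collinear states with flux $\pi$ are expected
\cite{Henley06,HH06}. The mirror planes of the diamond lattice contain
edges, and these destroy the positivity used below. We treat equal
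exchange constants only, whereas \cite{TSMA} also considers stronger
diagonal bonds. Finally, Theorem~\ref{theo:quantum} is a statement at
fixed volume. It does not describe the anharmonic selection inside
$\mathcal{M}$, for which see \cite{HH09}.

\vskip 1em

\noindent\emph{Organization of the paper.}
Theorem~\ref{theo:det} is proved in Section~\ref{sec:det}. In
Section~\ref{sec:loops} we study the loop expansion and deduce Theorems
\ref{theo:selection} and \ref{theo:stability}. Section~\ref{sec:spectral}
contains the proof of Theorem~\ref{theo:quantum}.

\section{The determinant inequality}\label{sec:det}

In this section $s>0$ and $m$ are fixed.

\subsection{An oscillatory Gaussian integral}

Let $\gamma$ be the probability measure on $\C^m$ with density
proportional to $e^{-s|u|^2}$. We use the same letter for its products.
The Hermitian matrix
$T=\left(\begin{smallmatrix}0&W_M\\W_M^*&0\end{smallmatrix}\right)$ has
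eigenvalues $\pm\sigma_j$, where the $\sigma_j$ are the singular values
of $W_M$. Diagonalizing it, we find
\begin{equation}\label{eq:gauss}
\det\Big(1+\frac{W_M^*W_M}{s^2}\Big)^{-1}
=\int_{(\C^m)^V}e^{-i\langle u,Tu\rangle}\dd\gamma(u)
=\int\prod_{e=\{\alpha,\beta\}}
e^{-2i\re\langle u_\alpha,M_eu_\beta\rangle}\dd\gamma(u),
\end{equation}
with $\alpha\in A$ and $\beta\in B$. We label each edge by its cell
$(i,j)\in(\Z/2L\Z)^2$ and write
\[
M_{ij}=(-1)^{i+j}N_{ij}.
\]
Let $Z(N)>0$ denote the quantity \eqref{eq:gauss}.

Fix $a\in\Z/2L\Z$. The reflection $(x,y)\mapsto(2a-x,y)$ is an
automorphism of $\Gamma$ that preserves $A$ and $B$. It sends the cell
$(i,j)$ to the cell $(2a-1-i,j)$. Let $E_+$ be the set of edges with
$i\in\{a,\dots,a+L-1\}$, and let $E_-$ be its complement, which is also
its mirror image. We denote by $N^{\pm}$ the reflection invariant family
that agrees with $N$ on $E_\pm$.

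\begin{lem}\label{lem:RP}
We have $Z(N)^2\leq Z(N^+)Z(N^-)$. The same holds for the reflections in
the variable $y$.
\end{lem}

\begin{proof}
Let $V_0$ be the set of vertices on the lines $x=a$ and $x=a+L$. The
reflection fixes $V_0$ pointwise, and no edge is contained in these
lines. The other vertices split into two sets $V_+$ and $V_-$, and the
edges of $E_\pm$ have their ends in $V_0\cup V_\pm$. For
$u_0\in(\C^m)^{V_0}$ define the bounded function
\[
\Psi_N(u_0)=\int_{(\C^m)^{V_+}}\ \prod_{e\in E_+}
e^{-2i\re\langle u_\alpha,M_eu_\beta\rangle}\dd\gamma(u_+).
\]
It depends only on the restriction of $N$ to $E_+$, so that
$\Psi_N=\Psi_{N^+}$.

Consider the corresponding integral over $V_-$, and carry it to $V_+$ by
the reflection. The matrix $N_{ij}$ is moved to the cell $(2a-1-i,j)$,
whose parity is opposite to that of $(i,j)$. Thus every phase changes
sign, and the integral equals $\overline{\Psi_{N^-}(u_0)}$. Therefore
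\[
Z(N)=\int\Psi_{N^+}\overline{\Psi_{N^-}}\dd\gamma(u_0).
\]
Applied to $N^\pm$, this formula gives
$Z(N^\pm)=\int|\Psi_{N^\pm}|^2\dd\gamma(u_0)$. We conclude by the
Cauchy--Schwarz inequality. The variables $x$ and $y$ play symmetric
roles.
\end{proof}

\subsection{The chessboard estimate}

We include a proof of the form of \cite{FILS} that we need. For a
sequence $\xi=(\xi_i)_{i\in\Z/2L\Z}$ and $a\in\Z/2L\Z$, let $\xi^{a,+}$
and $\xi^{a,-}$ be the sequences invariant under $i\mapsto2a-1-i$ that
agree with $\xi$ on $\{a,\dots,a+L-1\}$ and on its complement,
respectively.

\begin{lem}\label{lem:chess}
Let $X$ be a finite set and let $G:X^{\Z/2L\Z}\to(0,\infty)$ satisfy
$G(\xi)^2\leq G(\xi^{a,+})G(\xi^{a,-})$ for all $\xi$ and $a$. Then
\[
G(\xi)\leq\prod_i G(\xi_i,\dots,\xi_i)^{1/2L}.
\]
\end{lem}

\begin{proof}
Let $R(\xi)$ be the quotient of the left side by the right side. It
satisfies the same hypothesis as $G$, and it equals $1$ on constant
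sequences. If $\xi$ maximizes $R$, then so does $\xi^{a,+}$, for every
$a$. Among the maximizers, choose one with the longest run of consecutive
equal entries, say $\xi_a=\dots=\xi_{a+\ell-1}$. Then $\xi^{a,+}$ has a
run of length $2\min(\ell,L)$. This forces $\ell=2L$, and so $\max R=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:det}}

We apply Lemmas \ref{lem:RP} and \ref{lem:chess}, taking for $X$ the set
of columns $(N_{ij})_j$ of $N$. This bounds $Z(N)$ by the geometric mean
of its values on $2L$ families that are independent of $i$. The
reflections in $y$ preserve this independence, and a second application
gives
\begin{equation}\label{eq:chess}
Z(N)\leq\prod_{i,j}Z_0(N_{ij})^{1/|E|}.
\end{equation}
Here $Z_0(K)$ is the value of $Z$ on the constant family $K$, which
corresponds to $M_{ij}=(-1)^{i+j}K$.

These signs can be removed. Let $\kappa(x)=(-1)^{x(x-1)/2}$. This
function has period $4$, so it is defined on $\Z/2L\Z$, and
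$\kappa(x)\kappa(x+1)=(-1)^x$. Set $\tau_{(x,y)}=\kappa(x)\kappa(y)$. If
$\{\alpha,\beta\}$ is the edge of the cell $(i,j)$, then
$\tau_\alpha\tau_\beta=(-1)^{i+j}$. Multiplying on both sides by $\tau$,
we see that our hopping matrix has the same singular values as the one
with $M_e=K$ for all $e$. The latter is the tensor product of $K$ and of
the scalar hopping matrix with singular values $\eps_{kl}$. Hence
\[
Z_0(K)^{-1}=\prod_{k,l}\det\Big(1+\frac{\eps_{kl}^2\,K^*K}{s^2}\Big).
\]
Since $N_{ij}^*N_{ij}=M_{ij}^*M_{ij}$, the theorem follows on taking
logarithms in \eqref{eq:chess}. The same computation gives equality for
constant $M$.\qed

\section{Loop expansion and selection}\label{sec:loops}

We treat two cases together:
\begin{enumerate}[(i)]
\item the \emph{magnetic case}: $m=1$, $|M_e|=1$, and we set $r=1$;
\item the \emph{spin case}: $m=3$, $M_e=J(n_e)$ with $n_e\in\Sph$, and we
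set $r=2$.
\end{enumerate}
In both cases $M_e^*M_e$ is an orthogonal projection of rank $r$. We
write $W=W_M$. By Theorem~\ref{theo:det} and \eqref{eq:integral},
\begin{equation}\label{eq:Delta}
\Delta(s):=\log\det\Big(1+\frac{W^*W}{s^2}\Big)
-r\sum_{k,l}\log\Big(1+\frac{\eps_{kl}^2}{s^2}\Big)\geq0,
\end{equation}
and
\begin{equation}\label{eq:excess}
\norm{W}_1-r\E_L=\frac1\pi\int_0^\infty\Delta(s)\dd s .
\end{equation}

\subsection{Closed walks}

Let $\mathcal{W}_q$ be the set of closed walks of length $2q$ with
starting point in $A$. For such a walk $w$, with successive edges
$e_1,\dots,e_{2q}$, we set
\[
t(w)=\re\Tr\big(M_{e_1}M_{e_2}^*\cdots M_{e_{2q-1}}M_{e_{2q}}^*\big).
\]
The product is a contraction of rank at most $r$, so $|t(w)|\leq r$. We
have $\Tr(WW^*)^q=\sum_{w\in\mathcal{W}_q}t(w)$ and
$|\mathcal{W}_q|=\sum_{k,l}\eps_{kl}^{2q}$. Therefore
\begin{equation}\label{eq:deltaq}
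\delta_q:=r\sum_{k,l}\eps_{kl}^{2q}-\Tr(W^*W)^q
=\sum_{w\in\mathcal{W}_q}\big(r-t(w)\big)
\end{equation}
is a sum of non-negative terms, and $\delta_1=0$.

\begin{lem}\label{lem:equality}
If $\Delta(s)=0$ for infinitely many $s$, then $t(w)=r$ for every $q$ and
every $w\in\mathcal{W}_q$.
\end{lem}

\begin{proof}
The polynomials $\det(1+zW^*W)$ and $\prod_{k,l}(1+z\eps_{kl}^2)^r$ agree
at infinitely many points, so they are equal. Hence $\delta_q=0$ for all
$q$, and each term in \eqref{eq:deltaq} vanishes.
\end{proof}

In the magnetic case, $t(w)$ is the cosine of the flux through $w$. In
the spin case, the identity $J(a)J(b)=ba^{\top}-(a\cdot b)\,\mathrm{Id}$
gives
\begin{equation}\label{eq:four}
\Tr\big(J(a_1)J(a_2)J(a_3)J(a_4)\big)
=(a_1\cdot a_2)(a_3\cdot a_4)+(a_2\cdot a_3)(a_4\cdot a_1).
\end{equation}
Thus $t(w)=t_p$ when $w$ goes around a plaquette $p$, and
$t(w)=1+(n_e\cdot n_f)^2$ when $w$ runs back and forth along two edges
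$e\sim f$. Moreover, if $n_e=\eta_e\nu$ with $\eta_e=\pm1$, then
\begin{equation}\label{eq:collinear}
t(w)=2\,\eta_{e_1}\cdots\eta_{e_{2q}} .
\end{equation}

\subsection{Proof of Theorem~\ref{theo:selection}}

The inequality $\E(n)\geq\E_L$ follows from \eqref{eq:Delta} and
\eqref{eq:excess} with $r=2$. If equality holds, the continuous function
$\Delta$ vanishes identically, and Lemma~\ref{lem:equality} applies. The
walks of length $4$ give $(n_e\cdot n_f)^2=1$ whenever $e\sim f$. Hence
$n_e=\eta_e\nu$ for a single unit vector $\nu$. By \eqref{eq:collinear},
the product of the $\eta_e$ along every closed walk is $1$, which is
\eqref{eq:gauge}. Conversely, under \eqref{eq:gauge} the matrix $W(n)$
has the same singular values as the hopping matrix with $M_e=J(\nu)$ for
all $e$, and so $\E(n)=\E_L$.

It remains to decide when \eqref{eq:gauge} defines a point of
$\mathcal{G}$. The condition is that $\sum_{v'}\tau_{v'}=0$ for every
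vertex $v$, the sum being over the four neighbours of $v$. It bears
separately on $\tau|_A$ and on $\tau|_B$. Let us identify $B$ with
$(\Z/L\Z)^2$ and write $\tau(i,j)=(-1)^{i+j}g(i,j)$. The condition on
$\tau|_B$ reads
\[
g(i,j)-g(i+1,j)-g(i,j+1)+g(i+1,j+1)=0 .
\]
This means that $g(i,j)=g_1(i)+g_2(j)$. If neither $g_1$ nor $g_2$ were
constant, $g$ would take at least three values. Hence $g$ depends only on
$i$ or only on $j$, which leaves $2^{L+1}-2$ possibilities.

If $g$ depends only on $j$, then $\tau(i+1,j)=-\tau(i,j)$. The spins are
then opposite on both horizontal bonds of every tetrahedron of $A$. If
$g$ depends only on $i$, the same holds for the vertical bonds. The
discussion of $\tau|_A$ is identical.

Finally, $n$ determines $(\tau|_A,\tau|_B,\nu)$ up to changing the signs
of two of these three entries. So $\mathcal{M}$ consists of
$(2^{L+1}-2)^2/4=(2^L-1)^2$ disjoint spheres.\qed

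\subsection{Stability}

In the spin case we write $D=D(n)$, as in \eqref{eq:D}. In the magnetic
case we set $D=\sum_p(1-\cos\varphi_p)$. Each plaquette gives four walks
in $\mathcal{W}_2$, and each pair $e\sim f$ gives two. Hence, in both
cases,
\begin{equation}\label{eq:delta2}
\delta_2\geq2D .
\end{equation}
The next lemma bounds all the $\delta_q$ from above in terms of $D$.

\begin{lem}\label{lem:moments}
There is an absolute constant $C$ such that, for all $q\geq1$,
\[
\delta_q\leq Cq^6\,16^qD+4L^2\,16^q\,\mathbf{1}_{q\geq L}.
\]
\end{lem}

\begin{proof}
At most $16^q$ walks of length $2q$ start from a given vertex. A closed
walk that winds around the torus has $q\geq L$, and $r-t(w)\leq4$. These
walks account for the second term.

We lift the other walks to closed walks in the plane, extending $M$
periodically. A closed walk $w$ of length $2q$ that starts at $\alpha$
stays in the square $\Lambda_\alpha$ of $2q\times2q$ cells centred at
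$\alpha$. Let $d_\alpha$ be the sum of the terms of $D$ that involve only
edges of $\Lambda_\alpha$. A given cell lies in at most $4q^2$ such
squares, so $\sum_{\alpha\in A}d_\alpha\leq4q^2D$. It is therefore enough
to show that
\begin{equation}\label{eq:local}
r-t(w)\leq Cq^4d_\alpha .
\end{equation}
Note that the bounded faces of the planar graph formed by the edges of
$\Lambda_\alpha$ are plaquettes. There are at most $4q^2$ of them.

\smallskip\noindent$\bullet$ \emph{Magnetic case.}
The flux through $w$ is $\Phi=\sum_pk_p\varphi_p$. The sum is over these
plaquettes, and the winding numbers satisfy $|k_p|\leq q$. Then
\[
1-\cos\Phi=\frac12|1-e^{i\Phi}|^2
\leq\frac{q^2}2\Big(\sum_p|1-e^{i\varphi_p}|\Big)^2\leq4q^4d_\alpha .
\]

\smallskip\noindent$\bullet$ \emph{Spin case.}
If $e\sim f$ are edges of $\Lambda_\alpha$, then
\[
\min_\pm|n_e\pm n_f|^2=2(1-|n_e\cdot n_f|)\leq2d_\alpha .
\]
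Two cells with a common side carry edges with a common vertex. Hence, if
$\nu$ is one of the spins of $\Lambda_\alpha$, there are signs $\eta_e$
such that
\[
|n_e-\eta_e\nu|\leq\rho:=4q\sqrt{2d_\alpha}
\qquad\text{for all edges $e$ of }\Lambda_\alpha .
\]
If $\rho>1/10$, then $d_\alpha>1/(3200q^2)$, and \eqref{eq:local} follows
from $2-t(w)\leq4$. So we assume that $\rho\leq1/10$. In particular
$d_\alpha\leq1$.

Consider the multilinear form
\[
P(a_1,\dots,a_{2q})=\Tr\big(J(a_1)J(a_2)^*\cdots J(a_{2q})^*\big).
\]
It satisfies $|P|\leq2|a_1|\cdots|a_{2q}|$. The same bound for the form
\eqref{eq:four} shows that every plaquette $p$ of $\Lambda_\alpha$ has
\[
\Big|t_p-2\prod_{e\in p}\eta_e\Big|\leq8\rho<1 .
\]
Since $t_p\geq2-d_\alpha\geq1$, we get $\prod_{e\in p}\eta_e=1$. The
product of the $\eta_e$ along $w$ is then also $1$. By
\eqref{eq:collinear}, the point $(\eta_{e_1}\nu,\dots,\eta_{e_{2q}}\nu)$
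gives $P$ the value $2$, which is its maximum on $(\Sph)^{2q}$.

We move each $\eta_{e_j}\nu$ to $n_{e_j}$ in unit time along a shortest
geodesic of $\Sph$. Its speed $v_j$ is at most $2\rho$, and its
acceleration has norm $v_j^2$. Along this path, the first derivative of
$P$ vanishes at time $0$. Its second derivative is bounded by
$2(\sum_jv_j)^2\leq2(4q\rho)^2$. Taylor's formula gives
\[
2-t(w)\leq(4q\rho)^2=512\,q^4d_\alpha ,
\]
which proves \eqref{eq:local}.
\end{proof}

\begin{prop}\label{prop:stability}
There is an absolute constant $c>0$ such that, in both cases,
\[
\norm{W}_1-r\E_L\geq cD-e^{-L}.
\]
\end{prop}

\begin{proof}
The matrix $W$ is the sum of four contractions, one for each direction of
the edges. So $\norm{W}\leq4$, and for $s>4$ we may expand the logarithms
in \eqref{eq:Delta}:
\[
\Delta(s)=\sum_{q\geq2}\frac{(-1)^q\delta_q}{q\,s^{2q}} .
\]
By \eqref{eq:delta2} and Lemma~\ref{lem:moments}, for $s^2\geq32$,
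\[
\Delta(s)\geq\frac{D}{s^4}
-CD\sum_{q\geq3}q^5\Big(\frac{16}{s^2}\Big)^q
-8L\Big(\frac{16}{s^2}\Big)^L .
\]
For $s\geq s_0$, with $s_0$ a large absolute constant, the second term is
at most half the first. Since $\Delta\geq0$ on $(0,s_0)$, we may discard
this interval in \eqref{eq:excess}. We obtain
\[
\norm{W}_1-r\E_L\geq\frac{D}{6\pi s_0^3}
-2s_0\Big(\frac{16}{s_0^2}\Big)^L .
\]
As $L\geq4$, the last term is at most $(32s_0^{-7/4})^L$. This is smaller
than $e^{-L}$ if $s_0$ has been chosen large enough.
\end{proof}

Taking $r=2$ and dividing by $2$, we get Theorem~\ref{theo:stability}.
The case $r=1$ completes the proof of Corollary~\ref{cor:flux}.

\section{Spectral theory}\label{sec:spectral}

We finally prove Theorem~\ref{theo:quantum}. We identify $\E$, up to
constants, with the Melin value of the classical energy, and then we
apply the localization theorem of \cite{Deleporte}.

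\subsection{The Melin value}

We write $T_N$ for the Berezin--Toeplitz quantization on the K\"ahler
manifold $(\Sph)^E$, with $N=2S$. It satisfies
$T_N(n_e)=\mathbf{S}_e/(S+1)$, and it is multiplicative on functions of
distinct spins. Consider the non-negative function
\[
h(n)=\frac12\sum_{v\in V}\Big|\sum_{e\ni v}n_e\Big|^2
=|E|+\sum_{e\sim f}n_e\cdot n_f .
\]
Its zero set is $\mathcal{G}$, and
\begin{equation}\label{eq:toeplitz}
\mathcal{H}_S=(S+1)^2\big(T_N(h)-|E|\big).
\end{equation}

Let $n\in\mathcal{G}$. The quadratic part of $h$ at $n$ is
\[
Q_n(\zeta)=\frac12\sum_{v\in V}|\ell_v(\zeta)|^2,\qquad
\ell_v(\zeta)=\sum_{e\ni v}\zeta_e,\qquad\zeta_e\in n_e^\perp .
\]
The quantized components of $\zeta_e$ satisfy
$[\zeta_e^a,\zeta_e^b]=\frac iS\sum_c\epsilon_{abc}n_e^c$, and different
edges commute. The \emph{Melin value} $\mu(n)$ is defined by requiring
that $\mu(n)/N$ be the bottom of the spectrum of the Toeplitz, that is
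anti-Wick, quantization of $Q_n$.

\begin{lem}\label{lem:quadratic}
The bottom of the spectrum of the Weyl quantization of $Q_n$ is
$\E(n)/S$, and
\[
\frac{\mu(n)}{N}=\frac{\E(n)+|E|}{S}.
\]
\end{lem}

\begin{proof}
The commutators of the $3|V|$ linear forms $\ell_v^a$ are the entries of
$\frac iS\Omega$, where $\Omega$ is real and antisymmetric. The diagonal
blocks of $\Omega$ vanish because $\sum_{e\ni v}n_e=0$. Therefore
\[
\Omega=-\begin{pmatrix}0&W(n)\\-W(n)^{\top}&0\end{pmatrix}.
\]
An orthogonal change of the forms $\ell_v^a$ preserves the sum of their
squares, and we can choose it so as to reduce $\Omega$ to $2\times2$
blocks. The operator then becomes a sum of commuting harmonic
oscillators, with frequencies $\sigma_j/S$, where $\sigma_j$ runs over
the non-zero singular values of $W(n)$. To these are added the squares of
linear forms that commute with each other and with the oscillator
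variables. These squares act on a separate tensor factor, as
multiplication by a non-negative quadratic form, so they do not change
the bottom of the spectrum. The latter is thus
$\sum_j\sigma_j/2S=\E(n)/S$.

The anti-Wick quantization of a quadratic form exceeds its Weyl
quantization by the mean of the form under the Wigner measure of the
vacuum. Under this measure the $\zeta_e$ are independent and centred, and
$|\zeta_e|^2$ has mean $1/S$. Each edge belongs to two tetrahedra, so the
mean of $Q_n$ is $|E|/S$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:quantum}}

We use the following result \cite[Theorem A]{Deleporte}.

\begin{theo}[Deleporte]\label{theo:deleporte}
Let $h$ be a smooth function with minimum $0$ on a compact quantizable
K\"ahler manifold. Assume that, for some $C,a>0$ and all $t\geq0$, the
Hausdorff distance between $\{h\leq t\}$ and $\{h=0\}$ is at most $Ct^a$.
Let $\mu_{\min}$ be the minimum of the Melin value on $\{h=0\}$. Then,
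for some $\delta>0$, the lowest eigenvalue of $T_N(h)$ is
\[
N^{-1}\mu_{\min}+O(N^{-1-\delta}).
\]
Normalized eigenvectors with eigenvalues $N^{-1}\mu_{\min}+o(N^{-1})$
have mass $O(N^{-\infty})$ on every open set at positive distance from
$\{h=0,\ \mu=\mu_{\min}\}$.
\end{theo}

Our function $h$ is real analytic on a compact manifold, so the
hypothesis follows from the \L ojasiewicz inequality. By
Lemma~\ref{lem:quadratic} and Theorem~\ref{theo:selection}, we have
$\mu_{\min}/N=(\E_L+|E|)/S$, and this minimum is attained exactly on
$\mathcal{M}$. We may assume that $\delta\leq1$. Then \eqref{eq:toeplitz}
gives
\begin{align*}
\lambda_1(S)&=(S+1)^2\Big(\frac{\E_L+|E|}{S}-|E|+O(S^{-1-\delta})\Big)\\
&=-|E|\,S(S+1)+S\E_L+O(S^{1-\delta}).
\end{align*}
An eigenvalue $\lambda_1(S)+o(S)$ of $\mathcal{H}_S$ corresponds to an
eigenvalue $N^{-1}\mu_{\min}+o(N^{-1})$ of $T_N(h)$. The mass in
Theorem~\ref{theo:deleporte} is that of the Husimi measure. This gives
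the concentration on $\mathcal{M}$.\qed

\begin{thebibliography}{99}

\bibitem{Deleporte}
A.~Deleporte.
Low-energy spectrum of Toeplitz operators with a miniwell.
\emph{Comm. Math. Phys.} 378 (2020), 1587--1647.
Quoted from arXiv:1610.05902.

\bibitem{DS}
B.~Dou\c{c}ot and P.~Simon.
A semiclassical analysis of order from disorder.
\emph{J. Phys. A} 31 (1998), 5855--5886.

\bibitem{FILS}
J.~Fr\"ohlich, R.~Israel, E.~H. Lieb and B.~Simon.
Phase transitions and reflection positivity. I. General theory and long
range lattice models.
\emph{Comm. Math. Phys.} 62 (1978), 1--34.

\bibitem{HS}
B.~Helffer and J.~Sj\"ostrand.
Puits multiples en m\'ecanique semi-classique. V. \'Etude des minipuits.
In \emph{Current Topics in Partial Differential Equations}, Kinokuniya,
Tokyo, 1986.

\bibitem{Henley89}
C.~L. Henley.
Ordering due to disorder in a frustrated vector antiferromagnet.
\emph{Phys. Rev. Lett.} 62 (1989), 2056--2059.

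\bibitem{Henley06}
C.~L. Henley.
Order by disorder and gauge-like degeneracy in a quantum pyrochlore
antiferromagnet.
\emph{Phys. Rev. Lett.} 96 (2006), 047201.

\bibitem{HH06}
U.~Hizi and C.~L. Henley.
Effective Hamiltonian for the pyrochlore antiferromagnet: semiclassical
derivation and degeneracy.
\emph{Phys. Rev. B} 73 (2006), 054403.

\bibitem{HH07}
U.~Hizi and C.~L. Henley.
Effective Hamiltonians for large-$S$ pyrochlore antiferromagnets.
arXiv:cond-mat/0611481.

\bibitem{HH09}
U.~Hizi and C.~L. Henley.
Anharmonic ground state selection in the pyrochlore antiferromagnet.
\emph{Phys. Rev. B} 80 (2009), 014407.

\bibitem{Lieb}
E.~H. Lieb.
Flux phase of the half-filled band.
\emph{Phys. Rev. Lett.} 73 (1994), 2158--2161.

\bibitem{LL}
E.~H. Lieb and M.~Loss.
Fluxes, Laplacians, and Kasteleyn's theorem.
\emph{Duke Math. J.} 71 (1993), 337--363.

\bibitem{LS}
E.~H. Lieb and P.~Schupp.
Ground state properties of a fully frustrated quantum spin system.
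\emph{Phys. Rev. Lett.} 83 (1999), 5362--5365.

\bibitem{Quarter}
\emph{Lieb's optimal flux problem at quarter filling on the square
lattice.}
Preprint, arXiv:2612.30156 (2026).

\bibitem{MN}
N.~Macris and B.~Nachtergaele.
On the flux phase conjecture at half-filling: an improved proof.
\emph{J. Stat. Phys.} 85 (1996), 745--761.

\bibitem{Melin}
A.~Melin.
Lower bounds for pseudo-differential operators.
\emph{Ark. Mat.} 9 (1971), 117--140.

\bibitem{MC}
R.~Moessner and J.~T. Chalker.
Low-temperature properties of classical geometrically frustrated
antiferromagnets.
\emph{Phys. Rev. B} 58 (1998), 12049--12062.

\bibitem{Shender}
E.~F. Shender.
Antiferromagnetic garnets with fluctuationally interacting sublattices.
\emph{Sov. Phys. JETP} 56 (1982), 178--184.

\bibitem{TSMA}
O.~Tchernyshyov, O.~A. Starykh, R.~Moessner and A.~G. Abanov.
Bond order from disorder in the planar pyrochlore magnet.
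\emph{Phys. Rev. B} 68 (2003), 144422.

\end{thebibliography}

\end{document}
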